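\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Wasserstein Profile Inference with Many Equations]{Wasserstein Profile Inference with Arbitrarily Many Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wasserstein profile function is the least quadratic cost of moving an empirical measure into a model defined by estimating equations. Its quantiles calibrate distributionally robust optimization. It has order $1/n$ for a fixed finite system, and it suffers the full curse of dimensionality when the equations determine the distribution. We find the law that connects these extremes. Let the data have a smooth positive density on a flat torus, and take any translation-invariant family of equations, finite or infinite, with frequencies $k_1,k_2,\ldots$ listed by length. The expected profile function then has order $n^{-1}\sum_{i\le n}|k_i|^{-2}$, with constants that depend neither on $n$ nor on the family. The upper bound extends to arbitrary continuous equations. For a fixed invariant family the rate is parametric if and only if the series converges. In that case the profile function is asymptotically a squared kernel discrepancy, with a weighted chi-squared limit. As applications, we show that prescribing overlapping $s$-dimensional marginals, or calibrating a nonparametric regression with interactions of order $s$, costs the $s$-dimensional matching rate in every ambient dimension.
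\end{abstract}
\maketitle

\noindent\textbf{Subject classifications}: Nonparametric inference; Optimal transport; Distributionally robust optimization.

\section{Introduction}

This paper determines how the cost of projecting a sample onto a model, in Wasserstein distance, depends on the equations that define the model. We start from the calibration problem in which the question arises.

Let $P_n$ be the empirical measure of $n$ independent observations from $P$, and let $D$ be the squared Wasserstein distance of order 2. Distributionally robust optimization (DRO) selects a decision by solving
\[
\min_{\theta\in\Theta}\ \max_{Q:\,D(P_n,Q)\le\delta}\ \E_Q[\mathcal L(\theta,X)].
\]
Blanchet, Kang and Murthy \cite{BKM} and Blanchet and Kang \cite{BK} choose the smallest $\delta$ for which, with prescribed confidence, the true optimizer $\theta_*$ is optimal under some member of the ball. For a smooth convex loss, optimality of $\theta_*$ under $Q$ is a system of equations $Qf=Pf$, with $f$ in a linear space $\F$. Here $Qf=\int f\,dQ$. The required $\delta$ is therefore a quantile of the \emph{profile function}
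\begin{equation}\label{eq:profile}
R_n=\inf\{D(P_n,Q):\ Qf=Pf\text{ for all }f\in\F\}.
\end{equation}
This statistic is the transport counterpart of the empirical likelihood ratio \cite{Owen}.

Two extreme cases are well understood. For a fixed finite system of smooth equations, $nR_n$ converges in law \cite{BKM}; see \cite{BMN} for a survey and \cite{LBGN} for higher-order expansions. If $\F$ contains all continuous functions, then $R_n=D(P_n,P)$ is the optimal matching cost. For regular densities in dimension $d$ its order is $n^{-1}$, $n^{-1}\log n$ or $n^{-2/d}$, according as $d=1$, $d=2$ or $d\ge3$ \cite{AKT,AST,Divol}. The appeal of profile inference rests on the gap between these cases. But once the decision is a function, or the model prescribes whole marginal distributions, the equations are infinite in number. One then needs to know which systems escape the curse of dimensionality, and what the others cost.

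We answer this question for smooth positive densities on the torus $\T^d$ and all translation-invariant spaces $\F$. Such a space is described by its set of frequencies $k_1,k_2,\ldots\in\Z^d$, listed by length. There are three contributions.

\medskip
\textbf{A)} We prove the two-sided, nonasymptotic estimate
\begin{equation}\label{eq:main}
\E R_n\ \asymp\ \frac1n\sum_{i\le n}\frac1{|k_i|^{2}} .
\end{equation}
The constants depend only on $P$. The set of frequencies is arbitrary and may change with $n$, and no logarithm is lost. The upper bound holds for every linear space of continuous functions, invariant or not (Theorems \ref{thm:upper} and \ref{thm:sharp}).

\medskip
\textbf{B)} We give a necessary and sufficient condition for a Wilks-type theorem. For a fixed invariant space, $nR_n$ converges in law exactly when $\sum_i|k_i|^{-2}<\infty$, and we identify the limit (Theorem \ref{thm:wilks}).

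\medskip
\textbf{C)} We obtain sharp rates for overlapping marginal constraints and for nonparametric regression (Section \ref{sec:app}). We also bound the effect of confining $Q$ to a finite set of scenarios, as in the sample out-of-sample (SOS) method of \cite{BK} (Theorem \ref{thm:sos}).

\medskip
The closest earlier work is that of Si, Blanchet, Ghosh and Squillante \cite{Si}. They studied projections under infinitely many constraints, proved strong duality, and obtained the parametric rate and a limit law for classes built from finitely many linear projections. Our limit has the same variational form as theirs. Their Euclidean setting is not contained in ours. What we add is an exact criterion, together with the sharp rate on both sides of it. Gao \cite{Gao} obtains dimension-free radii by a different route, through generalization bounds. For the single-point model, the fluctuations of $D(P_n,P)$ on the torus are studied in \cite{FM,Feng}.

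The right side of \eqref{eq:main} is what one expects from the linearization of $D$ as a negative Sobolev norm \cite{CLPS,AST}. The Fourier arguments that exploit this idea in matching problems \cite{BL,Divol,BC} smooth $P_n$ and compare the result with $P$. That route is closed here. The relevant displacements can be far shorter than the distance between observations, so the projection is nowhere near $P$ on the scale of interest. Subtracting the offending Fourier modes from a smoothed $P_n$ produces, in general, a signed measure. Expansions of the finite-dimensional dual problem, as in \cite{BKM,BK,LBGN}, are not uniform in the number of equations.

Our proof rests on a pointwise bound for the dual potential by a sum of clipped increments, one for each spatial scale (Lemma \ref{lem:major}). A stopping argument in the tradition of \cite{BG,FS} controls their total energy. Their sampling error is controlled by an inequality for truncated polynomials that has no logarithmic factor and no distributional assumption (Lemma \ref{lem:emp}). The proof of that inequality borrows offset processes from \cite{LRS}, vector contraction from \cite{Maurer}, and the combination of blocking with VC bounds from median-of-means estimation \cite{Depersin}.

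Section \ref{sec:mot} describes two settings with infinitely many equations, and Section \ref{sec:def} fixes the definitions. Sections \ref{sec:main} and \ref{sec:app} state the theorems and their applications, and Section \ref{sec:disc} discusses what remains open. All proofs are in Section \ref{sec:proofs}.

\section{Motivating Settings}\label{sec:mot}

\subsection{Nonparametric Regression}
Consider least squares over a linear space $\Theta$ of functions, such as an additive model or a model with pairwise interactions. The regression function $\theta_*\in\Theta$ is optimal under $Q$ exactly when
\begin{equation}\label{eq:normal}
\E_Q[(Y-\theta_*(X))\varphi(X)]=0\qquad\text{for all }\varphi\in\Theta .
\end{equation}
Finite-dimensional theory gives no radius for this problem. A radius large enough to cover $P$ is valid, but it ignores the structure of $\Theta$ and deteriorates with the number of covariates.

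\subsection{Stress Testing with Prescribed Marginals}
Suppose a supervisor specifies the joint law of each pair of risk factors and leaves higher-order dependence free. The profile function measures how far a firm's data must be moved to meet the specification. Judging whether this is too far requires the order of $R_n$ when the specification is correct. Each pair alone poses a two-dimensional matching problem. The pairs overlap, however, so repairing one disturbs the others, and the separate solutions cannot simply be glued together.

\section{Basic Definitions}\label{sec:def}

\subsection{Transport Cost and Profile Function}
We identify functions on $\T^d=\R^d/\Z^d$ with periodic functions on $\R^d$. Unmarked integrals over $\T^d$, and the norms $\|\cdot\|_p$, refer to Lebesgue measure. We write $e_k(x)=e^{2\pi\mathrm i k\cdot x}$ and $\hat f(k)=\int fe_{-k}$. The cost $D(\nu,Q)$ is the least mean squared torus distance over all couplings of $\nu$ and $Q$.

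\begin{definition}[Profile Function]
For a linear space $\F$ of continuous real functions and a probability measure $\nu$ on $\T^d$, put
\[
R(\nu)=\min\{D(\nu,Q):\ Qf=Pf\text{ for all }f\in\F\},\qquad R_n=R(P_n).
\]
For a finite set $\mathcal Z\subset\T^d$, the SOS profile function $R_n^{\mathcal Z}$ is defined in the same way, with $Q$ supported on $\mathcal Z$.
\end{definition}

\subsection{Counting Equations by Frequency}
\begin{definition}[Resolution Frequencies]
Let $N(r)$ be the real dimension of the space $\{(\hat f(k))_{0<|k|\le r}:f\in\F\}$. Put
\[
r_i=\min\{r:N(r)\ge i\},\qquad \delta_n(\F)=\frac1n\sum_{i=1}^n r_i^{-2},
\]
with $r_i=\infty$ if there is no such $r$.
\end{definition}
Thus $N(r)$ counts the independent equations that remain visible at spatial resolution $1/r$. Counting lattice points shows that $r_i\ge c_d\,i^{1/d}$ for every $\F$.

For a nonempty symmetric set $\Lambda\subset\Z^d\setminus\{0\}$, let $\F_\Lambda$ consist of the continuous real functions whose Fourier coefficients vanish outside $\Lambda\cup\{0\}$. Apart from the space of constants, these are exactly the closed translation-invariant spaces that contain the constants. For $\F_\Lambda$, the $r_i$ are the lengths of the elements of $\Lambda$ in nondecreasing order.

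\section{Main Results}\label{sec:main}

Two assumptions are in force throughout this section.

\textbf{A1)} The observations $X_1,\ldots,X_n$ are independent with law $P$, and $P$ has a strictly positive $C^\infty$ density $\rho$ on $\T^d$.

\textbf{A2)} $\F$ is a linear space of continuous real functions on $\T^d$ that contains the constants.

Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ are positive and depend only on $d$ and $P$.

\subsection{General Estimating Equations}
\begin{theorem}[Upper Bound for Arbitrary Equations]\label{thm:upper}
For every $\F$ and every $n\ge1$,
\[
\E R_n\le C\,\delta_n(\F).
\]
\end{theorem}
No differentiability or nondegeneracy is asked of the equations. By Markov's inequality, the $\alpha$-quantile of $R_n$ is at most $C\delta_n(\F)/(1-\alpha)$.

\subsection{Translation-Invariant Estimating Equations}
\begin{theorem}[Sharp Rate]\label{thm:sharp}
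For every $\F=\F_\Lambda$ and every $n\ge1$,
\[
c\,\delta_n(\F_\Lambda)\le\E R_n\le C\,\delta_n(\F_\Lambda).
\]
\end{theorem}
A fixed finite $\Lambda$ gives the rate $1/n$. The choice $\Lambda=\Z^d\setminus\{0\}$ gives the three matching rates, including the logarithm of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

To describe the limit law, let $\Hs$ be the space of real $H^1$ functions with Fourier support in $\Lambda$, with inner product $\langle f,g\rangle_\Hs=P(\nabla f\cdot\nabla g)$. If $\sum_{k\in\Lambda}|k|^{-2}<\infty$, the Cauchy--Schwarz inequality shows that point evaluations are uniformly bounded on $\Hs$. So $\Hs$ has a bounded reproducing kernel, and there is a unique $\phi_n\in\Hs$ with
\[
\langle\phi_n,f\rangle_\Hs=\sqrt n\,(P_n-P)f\qquad\text{for all } f\in\Hs .
\]
The number $\|\phi_n\|_\Hs/\sqrt n$ is the maximum mean discrepancy \cite{Gretton} between $P_n$ and $P$ for this kernel. Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of the quadratic form $f\mapsto\operatorname{Var}_P(f)$ on $\Hs$.

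\begin{theorem}[Limit Law and Its Exact Range]\label{thm:wilks}
Let $\F=\F_\Lambda$, with $\Lambda$ fixed.
\begin{itemize}
\item When $\sum_{k\in\Lambda}|k|^{-2}<\infty$,
\[
nR_n=\|\phi_n\|_\Hs^2+o_p(1)\ \Rightarrow\ \sum_i\nu_i\xi_i^2,
\]
where the $\xi_i$ are independent standard Gaussian variables.
\item When $\sum_{k\in\Lambda}|k|^{-2}=\infty$, we have $nR_n\to\infty$ in probability.
\end{itemize}
\end{theorem}
For uniform $P$ the weights are $\nu_i=(2\pi r_i)^{-2}$. In general $\nu_i\asymp r_i^{-2}$, by the min-max principle.

\subsection{Projection onto a Set of Scenarios}
Let $h_{\mathcal Z}$ be the largest distance from a point of $\T^d$ to the finite set $\mathcal Z$.
\begin{theorem}[SOS Profile Function]\label{thm:sos}
Let $\F=\F_\Lambda$. If $|k|\le c/h_{\mathcal Z}$ for all $k\in\Lambda$, then for every sample
\[
\sqrt{R_n}\le\sqrt{R_n^{\mathcal Z}}\le\sqrt{R_n}+Ch_{\mathcal Z}.
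\]
\end{theorem}
Under this hypothesis the SOS function inherits the rate of Theorem \ref{thm:sharp} when $h_{\mathcal Z}^2=O(\delta_n)$, and the limit law when $h_{\mathcal Z}^2=o(1/n)$. For $m$ independent scenarios with a density bounded below, $h_{\mathcal Z}=O_p((\log m/m)^{1/d})$. Blanchet and Kang \cite{BK} found that sparser scenario sets, with $m$ proportional to $n$, change the limit for $d=2$ and the rate for $d\ge3$.

\section{Application to Marginal Constraints and Robust Regression}\label{sec:app}

Write $\mathsf m_s(n)$ for the matching rate in dimension $s$: it equals $n^{-1}$ for $s=1$, $n^{-1}\log(n+1)$ for $s=2$, and $n^{-2/s}$ for $s\ge3$.

\begin{corollary}[Prescribed Marginals]\label{cor:marg}
Assume A1).
\begin{itemize}
\item Let $\mathcal I$ be any family of subsets of $\{1,\ldots,d\}$, the largest of size $s\ge1$. If $Q$ is required to have the same marginal as $P$ on each $I\in\mathcal I$, then $\E R_n\asymp\mathsf m_s(n)$.
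\item Let $a_1,a_2,\ldots$ be pairwise nonparallel nonzero integer vectors. If each $a_m\cdot X \bmod 1$ is required to have the same law under $Q$ as under $P$, then $nR_n$ converges in law if and only if $\sum_m|a_m|^{-2}<\infty$.
\end{itemize}
\end{corollary}
So all pairwise marginals can be repaired simultaneously at a cost of order $n^{-1}\log n$. The ambient dimension affects only the constant.

\begin{corollary}[Radius for Nonparametric Regression]\label{cor:reg}
Let $X$ satisfy A1) and let $Y=\theta_*(X)+\varepsilon$, where $\theta_*\in\Theta=\F_\Lambda$ is Lipschitz. Let $\varepsilon$ be independent of $X$, centered and nonconstant, with a Lipschitz quantile function. Let $R_n(\theta_*)$ be the profile function of the equations \eqref{eq:normal} on $\T^d\times\R$. Then
\[
\E R_n(\theta_*)\asymp n^{-1}+\delta_n(\Theta),
\]
with constants that depend only on the laws of $X$ and $\varepsilon$ and on the Lipschitz constant of $\theta_*$. If $\Theta$ consists of all sums of continuous functions of at most $s$ covariates, the order is $\mathsf m_s(n)$.
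\end{corollary}
In particular, additive regression admits a radius of the same order as linear regression. The last corollary leaves the torus and covers data of low intrinsic dimension.

\begin{corollary}[Any $q$ Equations]\label{cor:q}
Let the observations be independent copies of $\Psi(U)$, where $U$ is uniform on $[0,1]^d$ and $\Psi$ is a Lipschitz map into a metric space. For any $q$ continuous estimating equations,
\[
\E R_n\le\frac{C_d\Lip(\Psi)^2}{n}\sum_{i\le\min(q,n)}i^{-2/d},
\]
even if $Q$ is confined to the range of $\Psi$.
\end{corollary}

\section{Conclusions and Discussion}\label{sec:disc}

Formula \eqref{eq:main} has a simple reading. An equation at frequency $k$ costs $|k|^{-2}/n$, the costs add, and all equations after the first $n$ together change the total by at most a constant factor. The dimension of the data affects the rate only through the number of equations at each frequency.

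Several questions remain open. Our sharp results assume a smooth positive density on a torus, and we have not tracked how the constants depend on $d$. Without invariance, Theorem \ref{thm:upper} can be conservative, because a tiny low-frequency component counts as a full equation. When the series in Theorem \ref{thm:wilks} diverges, we obtain the order of $\E R_n$ but not its leading constant or the fluctuations. Finally, Theorem \ref{thm:sos} does not give the sharp rate for many equations when the scenarios are as sparse as in \cite{BK}.

\section{Methodological Development}\label{sec:proofs}

\subsection{The Dual Problem and an Outline}
For continuous $f$ put $f^c(x)=\min_{y\in\R^d}\{f(y)+|x-y|^2\}$. The couplings with first marginal $\nu$ form a compact convex set, so the minimax theorem gives the known formula (compare \cite{Si})
\begin{equation}\label{eq:dual}
R(\nu)=\sup_{f\in\F}\{\nu f^c-Pf\}.
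\end{equation}
For small smooth $f$ one has $f^c\approx f-|\nabla f|^2/4$, which suggests \eqref{eq:main}. The maximizer need not be small or smooth. Step 2 therefore replaces this expansion by an inequality valid for every $f$. Its term at scale $2^{-j}$ is $O(4^{-j})$, depends on $N(2^{j+1})$ parameters, and has nonpositive mean. Step 3 shows that these means together absorb the sampling errors, up to $4^{-j}N(2^{j+1})/n$ per scale. Steps 4 and 5 pass from Lebesgue measure to $P$ and add up the scales.

\subsection{Proof of Theorem \ref{thm:upper}}
In Steps 1--3, $f$ is any continuous function on $\T^d$ and constants depend only on $d$. Put $\ell_j=2^{-j}$ and $b_j=4^{-j}$.

\subsubsection{\textbf{Step 1 (Smoothing and Local Roughness):}}
Let $w(z)=\exp(-\sqrt{|z|})$ on $\R^d$, so that $w(z)w(z')\le w(z+z')\le w(z)/w(z')$. Fix an even probability density $K$ on $\R^d$ with
\begin{equation}\label{eq:K}
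\hat K(\xi)=0\ \text{ for }|\xi|\ge1,\qquad K\ge cw,\qquad|\partial^\alpha K|\le C_\alpha w\ \text{ for all }\alpha .
\end{equation}
To construct it, take a nonzero even real function $\chi$ of Gevrey class $3/2$ supported in the ball of radius $1/2$. Then $\hat\chi$ and each of its derivatives are $O(\exp(-c|z|^{2/3}))$, and a multiple of $\hat\chi^2*w$ satisfies \eqref{eq:K}.

Let $\zeta_0,\zeta_1,\ldots$ be independent with density $K$, and set
\[
f_j(x)=S_jf(x)=\E f\Big(x+\sum_{i\ge j}\ell_i\zeta_i\Big),\qquad\text{so that}\qquad f_j(x)=\int f_{j+1}(x+\ell_jz)K(z)\,dz .
\]
The function $f_j$ is a trigonometric polynomial determined by the $\hat f(k)$ with $|k|<2^j$, and $f_0$ is constant. With $C_0=\frac43\E|\zeta_0|^2$, averaging in the definition of $f^c$ gives
\begin{equation}\label{eq:basic}
f^c(x)\le f_j(y)+|x-y|^2+C_0b_j\quad\text{for all }x,y,\qquad S_j(f^c)\le f^c+C_0b_j .
\end{equation}
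Define the roughness $v_j\ge0$ of $f$ at scale $\ell_j$ by
\[
v_j(x)^2=\sum_{1\le|\alpha|\le d+2}\int\big|\ell_j^{|\alpha|-2}\partial^\alpha f_j(x+\ell_jz)\big|^2w(z)^3\,dz .
\]
This is a quadratic form in $f$. A change of variables and Sobolev's inequality on the unit ball give
\begin{equation}\label{eq:v}
v_j(x+\ell_jz)\ge w(z)^{3/2}v_j(x),\qquad \ell_j^{-1}|\nabla f_j|+|\nabla^2f_j|\le Cv_j .
\end{equation}
Large roughness forces $f^c$ to lie well below $f_j$:
\begin{equation}\label{eq:gain}
b_jv_j(x)\le C\big(f_j(x)-f^c(x)\big)+C'b_j .
\end{equation}
Indeed, the function $g(z)=f_{j+1}(x+\ell_jz)-f^c(x)$ is at least $-b_j(|z|^2+C_0)$ by \eqref{eq:basic}. Hence $\int|g|K\le f_j(x)-f^c(x)+Cb_j$. For $1\le|\alpha|\le d+2$,
\[
\ell_j^{|\alpha|}|\partial^\alpha f_j(x+\ell_jz')|=\Big|\int g(z)\,\partial^\alpha K(z-z')\,dz\Big|\le\frac{C}{w(z')}\int|g|K .
\]
Squaring and integrating against $w(z')^3$ proves \eqref{eq:gain}.

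\subsubsection{\textbf{Step 2 (A Pointwise Majorant):}}
Put $\lambda(z)=L+|z|^2$ and $\bar\lambda=\int\lambda K$, with $L\ge1$ so large that $L\ge C_0+(\bar\lambda+1)/3$. By \eqref{eq:gain} there is $L'\ge1$ such that
\begin{equation}\label{eq:Lprime}
v_j(x)>L'\quad\Longrightarrow\quad f_j(x)-f^c(x)>\tfrac43(\bar\lambda+1)b_j>(C_0+1)b_j .
\end{equation}
Let $[t]=\max(-1,\min(t,1))$ and $\beta(t)=\min(1,(t-L')^+)$. Define
\begin{gather*}
\Delta_j(x,z)=\frac{f_{j+1}(x)-f_{j+1}(x+\ell_jz)}{b_j\lambda(z)},\qquad
\Phi_j(x)=b_j\int[\Delta_j(x,z)]\,\lambda(z)K(z)\,dz,\\
\Xi_j=\Phi_j-b_j\beta(v_j).
\end{gather*}
Then $|\Xi_j|\le(\bar\lambda+1)b_j$. Since $\Delta_j(x+\ell_jz,-z)=-\Delta_j(x,z)$ and $[\,\cdot\,]$ is odd, clipping creates no bias:
\begin{equation}\label{eq:zero}
\int\Phi_j(x)\,dx=0 .
\end{equation}

\begin{lemma}\label{lem:major}
For every $j\ge0$, we have $f^c\le f_j+\sum_{i\ge j}\Xi_i$ everywhere.
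\end{lemma}
\begin{proof}
Fix $x$ and $J$. For $j\le J$ put $A_j=\sum_{i=j}^{J-1}\Xi_i(x)+C_0b_J$, so that $A_j\ge-\frac43(\bar\lambda+1)b_j$. We prove $f^c(x)\le f_j(x)+A_j$ by downward induction on $j$; the lemma follows as $J\to\infty$. The case $j=J$ is \eqref{eq:basic}.

Let $j<J$. If $v_j(x)>L'$, the claim follows from \eqref{eq:Lprime}. Otherwise $\Xi_j(x)=\Phi_j(x)$. For $y=x+\ell_jz$, the induction hypothesis reads
\[
f^c(x)\le f_{j+1}(y)+b_j\lambda(z)\Delta_j(x,z)+A_{j+1}.
\]
On the other hand, \eqref{eq:basic} and the choice of $L$ give
\[
f^c(x)\le f_{j+1}(y)+b_j(|z|^2+C_0)\le f_{j+1}(y)+b_j\lambda(z)+A_{j+1}.
\]
Take the smaller bound, use $\min(t,1)\le[t]$, and integrate against $K(z)\,dz$. The result is $f^c(x)\le f_j(x)+\Phi_j(x)+A_{j+1}$, as required.
\end{proof}

\subsubsection{\textbf{Step 3 (Energy and Sampling Error):}}
Let $\omega(t)=\min(t^2,1)$. Define the total gain and the energy at scale $j$ by
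\begin{gather*}
\Gamma=\sum_{j\ge0}b_j\int\beta(v_j),\\
\En_j=b_j\int\omega(v_j^2)+b_j\iint\Big\{\omega\big(\Delta_j(x,z)+\Delta_j(x,-z)\big)+\omega\big(\Delta_j(x,z)^2\big)\Big\}\lambda(z)K(z)\,dz\,dx .
\end{gather*}
Symmetrizing in $z$ and using $|[s]+[s']|\le\min(|s+s'|,2)$, we get
\begin{equation}\label{eq:PhiL2}
\|\Phi_j\|_2^2\le Cb_j\En_j .
\end{equation}
The next two lemmas are proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:energy}
We have $\sum_{j\ge0}\En_j\le C\Gamma$. Also $\int\min(|\nabla f_j|^2,b_j)\le C\Gamma$ for every $j$.
\end{lemma}

Write $\psi=\tanh$, applied coordinatewise to vectors.

\begin{lemma}\label{lem:emp}
Let $\mu_n$ be the empirical measure of $n$ independent draws from any probability measure $\mu$. Let $u_t(x)\in\R^3$ be a polynomial in $t\in\R^N$ of degree at most $3$, with coefficients measurable in $x$ and with $u_0=0$. Let $H:[-1,1]^3\to\R$ be continuous, Lipschitz near the origin, and zero at the origin. For every $\epsilon\in(0,1)$,
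\[
\E\sup_{t\in\R^N}\Big\{(\mu_n-\mu)H(\psi(u_t))-\epsilon\,\mu|\psi(u_t)|^2\Big\}\le C(H,\epsilon)\frac Nn .
\]
\end{lemma}

We use the following consequence. If $\mu$ has a density at most $2$ on $\T^d$ and $V$ is a space of continuous functions of dimension at most $N$, then
\begin{equation}\label{eq:onescale}
\E\sup_{f\in V}\big\{(\mu_n-\mu)\Xi_j(f)-\epsilon\En_j(f)\big\}\le C_\epsilon b_j\min(N/n,1).
\end{equation}
The bound by $Cb_j$ is trivial. For the other bound, fix $z$ and put $s=\Delta_j(x,z)$ and $s'=\Delta_j(x,-z)$. Both are linear in $f$. With $u=(s+s',s^3,s'^3)$ we have $[s]+[s']=H(\psi(u))$, where
\[
H(a)=\chi_0(a)\psi^{-1}(a_1)+(1-\chi_0(a))\Big([\psi^{-1}(a_2)^{1/3}]+[\psi^{-1}(a_3)^{1/3}]\Big)
\]
and $\chi_0$ is a Lipschitz cutoff, equal to $1$ near the origin and supported in $[-\frac12,\frac12]^3$. The identity holds because $|s|,|s'|<1$ whenever $\chi_0(\psi(u))\neq0$. This $H$ is admissible, and $|\psi(u)|^2\le\omega(s+s')+\omega(s^2)+\omega(s'^2)$. Apply Lemma \ref{lem:emp} for each $z$ and integrate against $\frac12b_j\lambda(z)K(z)\,dz$. This handles $\Phi_j$. For the term $-b_j\beta(v_j)$, apply the lemma with $u=(v_j^2,0,0)$, noting that $\beta$ vanishes near $0$ and is eventually constant. Rescaling $\epsilon$ gives \eqref{eq:onescale}.

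For uniform $P$, Theorem \ref{thm:upper} already follows from \eqref{eq:dual}, Lemma \ref{lem:major} with $j=0$, \eqref{eq:zero}, Lemma \ref{lem:energy} and \eqref{eq:onescale}.

\subsubsection{\textbf{Step 4 (General Densities):}}
Constants may now depend on $P$. We assume $r_1<\infty$, since otherwise $R_n=0$. By Moser's theorem \cite{Moser}, some smooth diffeomorphism $T$ of $\T^d$ carries Lebesgue measure to $P$. Repeated integration by parts gives a constant $A\ge1$ such that, for every $p$,
\begin{equation}\label{eq:phase}
\big|\widehat{e_k\circ T}(m)\big|+\big|\widehat{e_k\circ T^{-1}}(m)\big|\le C_p|k|^{-p}\qquad\text{whenever }|k|>A|m| .
\end{equation}
For $h\in\F$ let $h^{[j]}=\sum_{0<|k|\le A2^{j+1}}\hat h(k)e_k$, and let $V_j=\{h^{[j]}:h\in\F\}$. The dimension of $V_j$ is $N(A2^{j+1})$. Let $j_0$ be the least integer with $2^{j_0}\ge n^{1/(d+3)^2}$, and put $\eta_n=n^{-2}r_1^{-2}$.

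For use in Theorem \ref{thm:wilks}, we allow the sampling law to differ slightly from $P$.

\begin{proposition}\label{prop:core}
Every probability measure $\nu$ satisfies $R(\nu)\le Cr_1^{-2}$. Next, let $n\ge n_0(P)$, and let $P_n'$ be the empirical measure of $n$ independent draws from a law $P'$ with $|dP'/dP-1|\le\kappa\le n^{-1/3}$. Put
\[
\mathcal G_n(g)=(P'_n-P)\big(S_{j_0}(g\circ T)\circ T^{-1}\big),\qquad Y_n=\sup\{\mathcal G_n(g)^2:\ g\in V_{j_0},\ \|\nabla g\|_2\le1\}.
\]
Then $R(P_n')\le C(Y_n+Z_n)$, where $Z_n\ge0$ and
\begin{equation}\label{eq:Z}
\E Z_n\le C\Big(\sum_{j\ge j_0}b_j\min\big(N(A2^{j+1})/n,1\big)+\kappa^2b_{j_0}+\eta_n\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Change of variables.} Let $\mu$ and $\mu_n$ be the images of $P'$ and $P'_n$ under $T^{-1}$. The density of $\mu$ is within $\kappa\le\frac12$ of $1$. If $L_T$ is the Lipschitz constant of $T$, then $h^c\circ T\le L_T^2(h\circ T/L_T^2)^c$. Since $\F$ is linear, \eqref{eq:dual} gives
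\[
R(P_n')\le L_T^2\sup\{F(f):\ f=h\circ T,\ h\in\F\},\qquad F(f)=\mu_nf^c-\int f .
\]
It suffices to consider $f$ with $\int f=0$ and $F(f)\ge0$. For these, $f^c\le\min f+d/4$ implies $f\ge-d/4$ and $\|f\|_1\le d/2$. So the Fourier coefficients of $f$ and $h$ are bounded by $C$. Since $\hat h(k)=0$ for $0<|k|<r_1$, \eqref{eq:phase} yields, for every $p$,
\begin{equation}\label{eq:leak}
\big|\hat f(m)-\widehat{h^{[j]}\circ T}(m)\big|\le C_p\max(2^j,r_1)^{-p}\qquad\text{for }0<|m|<2^{j+1}.
\end{equation}

\emph{The deterministic bound.} If $r_1\le2A$, the bound $R\le d/4$ is enough. Otherwise take the largest $j$ with $A2^{j+1}<r_1$. Then $h^{[j]}=0$, so \eqref{eq:basic} and \eqref{eq:leak} give $f^c\le f_j+C_0b_j\le Cr_1^{-2}$. This argument applies to any $\nu$ in place of $P_n'$, and proves the first assertion.

\emph{Coarse scales are not rough.} Let $W_1$ be the Wasserstein distance of order 1, and let $\Omega_n$ be the event $\{W_1(\mu_n,dx)\le n^{-1/(d+3)}\}$. We have $\E W_1(\mu_n,\mu)\le Cn^{-1/(d+2)}$ by \cite[Theorem 1]{FG}, and $W_1(\mu,dx)\le C\kappa$. The bounded differences inequality then gives $\mathbf P(\Omega_n^c)\le e^{-c\sqrt n}$. We work on $\Omega_n$ until the last paragraph.

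The function $f^c$ is $\sqrt d$-Lipschitz and $f^c\le f$. So $F(f)\ge0$ implies
\[
\|f-f^c\|_1\le(\mu_n-dx)f^c\le\sqrt d\,n^{-1/(d+3)}.
\]
By \eqref{eq:basic},
\[
f_j-f^c\le S_j(f-f^c)+C_0b_j\le C2^{jd}n^{-1/(d+3)}+C_0b_j .
\]
Put $r=A2^{j_0+1}$. Choose $j_1\ge j_0$, with $j_1-j_0$ bounded, so that the Fourier multiplier of $S_{j_1}$ is at least $\frac12$ on $\{|m|\le Ar\}$. Because $(d+2)/(d+3)^2<1/(d+3)$, the last display is at most $(C_0+1)b_j$ for all $j\le j_1$ once $n\ge n_0$. By \eqref{eq:Lprime}, $v_j\le L'$ everywhere for these $j$. Together with \eqref{eq:v} and Lemma \ref{lem:energy}, this gives
\begin{equation}\label{eq:tame}
\Gamma=\sum_{j\ge j_0}b_j\int\beta(v_j),\qquad\|\nabla f_{j_1}\|_2^2\le C\Gamma .
\end{equation}
Lemma \ref{lem:major} splits $F$ into three parts:
\begin{equation}\label{eq:split}
F(f)\le(\mu_n-dx)f_{j_0}+\sum_{j\ge j_0}(\mu_n-\mu)\Xi_j+\sum_{j\ge j_0}\mu\,\Xi_j .
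\end{equation}

\emph{The first part.} Let $\bar f$ be the Fourier truncation of $f$ to $|m|\le Ar$. By \eqref{eq:tame}, $\|\nabla\bar f\|_2^2\le C\Gamma$. By \eqref{eq:phase}, the coefficients of $h=f\circ T^{-1}$ and of $\bar f\circ T^{-1}$ differ by $O(r^{-p})$ on $|k|\le r$. Also $h^{[j_0]}=0$ if $r<r_1$. Taking $p$ large, we obtain in either case
\[
\|\nabla h^{[j_0]}\|_2^2\le C(\Gamma+\eta_n).
\]
Then \eqref{eq:leak} gives
\[
(\mu_n-dx)f_{j_0}\le\mathcal G_n(h^{[j_0]})+C\eta_n\le\epsilon\Gamma+C_\epsilon(Y_n+\eta_n).
\]

\emph{The second part.} Both $\Xi_j(x)$ and $\En_j$ depend only on the coefficients $\hat f(m)$ with $0<|m|<2^{j+1}$. They are Lipschitz in these coefficients, with constants polynomial in $2^j$. By \eqref{eq:leak} with $p$ large, replacing $f$ by $h^{[j]}\circ T$ in the $j$th terms makes a total error of at most $C\eta_n$ over $j\ge j_0$. Let $Z_{n,j}\ge0$ be the supremum in \eqref{eq:onescale} for the space $V_j\circ T$. By Lemma \ref{lem:energy},
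\[
\sum_{j\ge j_0}(\mu_n-\mu)\Xi_j\le C\epsilon\Gamma+\sum_{j\ge j_0}Z_{n,j}+C\eta_n .
\]

\emph{The third part.} By \eqref{eq:zero} and \eqref{eq:PhiL2}, $\mu\Phi_j\le\kappa\|\Phi_j\|_2\le\epsilon\En_j+C_\epsilon\kappa^2b_j$. The density of $\mu$ is at least $\frac12$, so \eqref{eq:tame} gives
\[
\sum_{j\ge j_0}\mu\,\Xi_j\le(C\epsilon-\tfrac12)\Gamma+C_\epsilon\kappa^2b_{j_0}.
\]

Fix $\epsilon$ so small that the total coefficient of $\Gamma$ in \eqref{eq:split} is negative, and use the deterministic bound outside $\Omega_n$. The proposition follows with $Z_n=\sum_{j\ge j_0}Z_{n,j}+\kappa^2b_{j_0}+\eta_n+r_1^{-2}\mathbf 1_{\Omega_n^c}$.
\end{proof}

\subsubsection{\textbf{Step 5 (Summing the Scales):}}
Since $\delta_n(\F)\ge r_1^{-2}/n$, the deterministic bound covers any bounded range of $n$. For large $n$ apply Proposition \ref{prop:core} with $P'=P$. Exchanging the order of summation gives
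\begin{equation}\label{eq:sum}
\sum_{j\ge0}b_j\min\big(N(A2^{j+1}),n\big)=\sum_{i\le n}\ \sum_{j:\,A2^{j+1}\ge r_i}b_j\le C\sum_{i\le n}r_i^{-2}.
\end{equation}
Hence $\E Z_n\le C\delta_n(\F)$.

The dimension of $V_{j_0}$ is at most $n$ for large $n$. Choose a basis $g_1,g_2,\ldots$ of $V_{j_0}$ that is orthonormal for $\|\nabla\cdot\|_2$ and orthogonal in $L^2$, with $\|g_i\|_2$ nonincreasing. The conditions $\hat g(k)=0$ for $|k|<r_i$ define a subspace of codimension less than $i$. This subspace contains a nonzero $g$ in the span of $g_1,\ldots,g_i$, and so
\[
\|g_i\|_2\le\|g\|_2/\|\nabla g\|_2\le(2\pi r_i)^{-1}.
\]
Therefore
\[
\E Y_n=\sum_i\E\,\mathcal G_n(g_i)^2\le\frac1n\sum_i\|g_i\circ T\|_2^2\le C\delta_n(\F).
\]
This proves Theorem \ref{thm:upper}.\qed

\subsubsection{\textbf{Proofs of the Technical Lemmas in Step 3}}\label{sec:tech}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:energy}}]
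\emph{Bad sets.} Let $\B_j$ be the set of $x$ such that $v_j(x+\ell_jz)>2(L'+1)w(z)^{-1/8}$ for some $z$. For such $x$ and $z$, the first inequality in \eqref{eq:v} shows that $\beta(v_j)=1$ on the ball with center $x+\ell_jz$ and radius $\ell_j(1+|z|)/144$. So the Hardy--Littlewood maximal function of $\beta(v_j)$ is at least $c$ on $\B_j$. The weak type inequality gives $|\B_j|\le C\int\beta(v_j)$, and therefore
\begin{equation}\label{eq:bad}
\sum_jb_j|\B_j|\le C\Gamma .
\end{equation}
Put $a_j=|\nabla f_j|/\ell_j$. By \eqref{eq:v}, and since $\sqrt2/8<1/5$,
\begin{equation}\label{eq:good}
\big(a_i+|\nabla^2f_i|\big)(x+\ell_jz)\le Cw(z)^{-1/5}\qquad\text{if }i\in\{j,j+1\}\text{ and }x\notin\B_i .
\end{equation}
Define $s_j\ge0$ by $b_js_j(x)^2=\int|\nabla f_{j+1}(x+\ell_jz)-\nabla f_j(x)|^2K(z)\,dz$. Moving derivatives onto $K$, as in the proof of \eqref{eq:gain}, gives
\begin{equation}\label{eq:high}
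\ell_j^{|\alpha|-2}|\partial^\alpha f_j(x+\ell_jz)|\le Cs_j(x)/w(z)\qquad\text{for }2\le|\alpha|\le d+2 .
\end{equation}

\emph{A stopped martingale.} Let $U_0$ be uniform on $\T^d$ and independent of the $\zeta_j$, and put $U_{j+1}=U_j+\ell_j\zeta_j$. Each $U_{j+1}$ is uniform and independent of $\zeta_j$. The sequence $M_j=\nabla f_j(U_j)$ is a martingale with $M_0=0$, and the conditional mean of $|M_{j+1}-M_j|^2$ is $b_js_j(U_j)^2$. Let $\tau=\inf\{j\ge0:U_j\in\B_{j+1}\}$. By \eqref{eq:bad},
\[
\sum_jb_j\mathbf P(\tau\le j)\le\sum_jb_j\sum_{i\le j}|\B_{i+1}|\le C\Gamma .
\]
If $1\le j\le\tau$, then $U_{j-1}\notin\B_j$, and \eqref{eq:good} gives $|M_j|\le C\ell_jw(\zeta_{j-1})^{-1/5}$. Using the independence of $U_j$ and $\zeta_{j-1}$, we get
\[
\E|M_{\tau\wedge J}|^2\le C\sum_{j<J}b_j|\B_{j+1}|+Cb_J .
\]
Let $J\to\infty$ and put $M_*=\sup_{j\le\tau}|M_j|$. Doob's inequality and the orthogonality of increments give
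\[
\E M_*^2+\sum_jb_j\E\big[s_j(U_j)^2;\ \tau>j\big]\le C\Gamma .
\]
In particular $\int\min(|\nabla f_j|^2,b_j)\le\E M_*^2+b_j\mathbf P(\tau<j)\le C\Gamma$, which is the second assertion.

For $j\le\tau$ we have $b_j\omega(a_j(U_j)^2)\le\min(M_*^4/b_j,b_j)$, and these bounds sum over $j$ to at most $CM_*^2$. Hence
\begin{equation}\label{eq:I}
\sum_jI_j\le C\Gamma,\qquad\text{where }I_j=b_j\int\big\{\omega(a_j^2)+\omega(s_j)\big\}.
\end{equation}

\emph{Comparison of $\En_j$ with $I_j$.} By \eqref{eq:high}, $v_j(x)^2\le Cs_j(x)^2+\int a_j(x+\ell_jz)^2w(z)^3dz$. For $x\notin\B_j$, the Cauchy--Schwarz inequality and \eqref{eq:good} then give
\[
\omega(v_j(x)^2)\le C\omega(s_j(x))+C\int\omega\big(a_j(x+\ell_jz)^2\big)w(z)^2dz .
\]
Next, since $\lambda(z)\ge\max(|z|,|z|^2)$, Taylor's formula gives
\[
|\Delta_j(x,z)|\le\int_0^1a_{j+1}(x+t\ell_jz)\,dt,\qquad
|\Delta_j(x,z)+\Delta_j(x,-z)|\le\int_{-1}^1|\nabla^2f_{j+1}(x+t\ell_jz)|\,dt .
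\]
We have $|\nabla^2f_{j+1}|\le Cs_{j+1}$ by \eqref{eq:high}. So for $x\notin\B_{j+1}$, \eqref{eq:good} gives
\[
\Delta_j(x,z)^4+\big(\Delta_j(x,z)+\Delta_j(x,-z)\big)^2\le Cw(z)^{-4/5}\int_{-1}^1\big\{\omega(a_{j+1}^2)+\omega(s_{j+1})\big\}(x+t\ell_jz)\,dt .
\]
Integrate in $x$ and $z$, using $\int w^{-4/5}\lambda K<\infty$ and bounding $\omega$ by $1$ on the bad sets. This yields
\[
\En_j\le C(I_j+I_{j+1})+Cb_j(|\B_j|+|\B_{j+1}|).
\]
Now \eqref{eq:bad} and \eqref{eq:I} prove the first assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:emp}}]
We may assume $N\ge1$. All variables named $\sigma$ below are independent uniform signs.

\emph{A scalar inequality.} Let $p_1,\ldots,p_n$ be fixed polynomials on $\R^N$ of degree at most $3$. Put $\Sigma(t)=\sum_i\sigma_i\psi(p_i(t))$ and $m(t)=\sum_i\psi(p_i(t))^2$. We claim that
\begin{equation}\label{eq:scalar}
\E\sup_t\{\Sigma(t)-\epsilon m(t)\}\le C_\epsilon N .
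\end{equation}
Assign the indices $i$ independently and uniformly to $B$ blocks, and let $\E'$ average over this assignment. Put
\[
\Upsilon_B=\E'\sup_t\Big|\sum_{b=1}^B\psi\Big(\sum_{i\text{ in block }b}\sigma_ip_i(t)\Big)\Big| .
\]
Multiplying all signs in block $b$ by a fresh sign $\sigma'_b$ preserves the joint law of signs and blocks. As $\psi$ is odd, the outer sum becomes $\sum_b\sigma'_b\psi(q_b(t))$, where the $q_b$ are polynomials of degree at most $3$ that do not depend on $\sigma'$.

By Warren's theorem \cite{Warren}, $k\ge N$ such polynomials have at most $(Ck/N)^N$ sign patterns. Since $\psi$ is monotone, the bounded functions $b\mapsto\psi(q_b(t))$, $t\in\R^N$, form a VC-subgraph class of dimension $O(N)$. The entropy and chaining bounds for such classes \cite[Theorems 2.6.7 and 2.14.1]{VW}, followed by Jensen's inequality, give
\begin{equation}\label{eq:VC}
\E\Upsilon_B^4\le C(NB)^2 .
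\end{equation}

We now bound $\Upsilon_B$ from below. Fix $t$ and the signs, and put $y_i=\sigma_ip_i(t)$. Then $\Upsilon_B\ge B\,\E'\psi(\sum_i\iota_iy_i)$, where the $\iota_i$ are independent Bernoulli variables of mean $1/B$. For $g(k)=\psi(a+ky)$ and integers $k\ge0$,
\[
|g(k)-g(0)-k(g(1)-g(0))|\le Ck(k-1)\psi(y)^2 .
\]
So replacing the $\iota_i$ one at a time by Poisson variables of mean $1/B$ changes the expectation by at most $Cm/B^2$. After the replacement it equals $(e^{\mathcal A/B}\psi)(0)$, where $\mathcal Ag(a)=\sum_i\{g(a+y_i)-g(a)\}$. For bounded smooth $g$,
\[
|g(a+y)-g(a)-g'(a)\psi(y)|\le C\|g\|_{C^2}\psi(y)^2,
\]
and hence $\|\mathcal Ag\|_\infty\le C(m+|\Sigma|)\|g\|_{C^2}$. The operator $\mathcal A$ commutes with differentiation, so $\|\mathcal A^2\psi\|_\infty\le C(m+|\Sigma|)^2$. Also $\psi(0)=0$ and $\mathcal A\psi(0)=\Sigma$. Taylor's formula for the contraction semigroup $e^{s\mathcal A}$ gives
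\[
\Upsilon_B\ge\Sigma-C\,\frac{(m+|\Sigma|)^2+m}{B}.
\]
Suppose that $\Sigma-\epsilon m>s\ge1$ at some $t$. Then $\Sigma\ge1$ and $m\le\Sigma/\epsilon$, so the error term is at most $C_1\Sigma^2/(\epsilon^2B)$ with $C_1\ge1$. Take $B$ to be a power of two between $2C_1\Sigma/\epsilon^2$ and $4C_1\Sigma/\epsilon^2$. Then $B\ge s$ and $\Upsilon_B\ge\Sigma/2\ge c\epsilon^2B$. A union bound over powers of two and \eqref{eq:VC} give
\[
\mathbf P\Big(\sup_t\{\Sigma-\epsilon m\}>s\Big)\le\sum_{B=2^l\ge s}C_\epsilon\frac{N^2}{B^2}\le C_\epsilon\frac{N^2}{s^2}.
\]
Integrating in $s$ proves \eqref{eq:scalar}.

\emph{Contraction.} Suppose first that $H$ is Lipschitz for the maximum norm, with constant $L_H\ge1$. For any bounded $a(t)\in[-1,1]^3$ and $g(t)\in\R$,
\begin{align*}
\E\sup_t\{\sigma H(a(t))+g(t)\}&=\tfrac12\sup_{t,t'}\{H(a(t))-H(a(t'))+g(t)+g(t')\}\\
&\le\E\sup_t\Big\{L_H\sum_{k=1}^3\sigma_ka_k(t)+g(t)\Big\}.
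\end{align*}
The inequality uses $\max_k|c_k|\le\E|\sum_k\sigma_kc_k|$, and then the symmetry between $t$ and $t'$ to remove the absolute value. Apply it to each observation in turn, and apply \eqref{eq:scalar} to each of the three coordinates. With $H_t=H(\psi(u_t))$ and $G_t=|\psi(u_t)|^2$, we obtain for any points $x_i$
\[
\E\sup_t\sum_i\{\sigma_iH_t(x_i)-\epsilon G_t(x_i)\}\le C(H,\epsilon)N .
\]

\emph{Symmetrization.} Introducing an independent second sample and exchanging the paired observations at random gives
\begin{equation}\label{eq:sym}
\E\sup_t\{(\mu_n-\mu)H_t-\epsilon(\mu_n+\mu)G_t\}\le C(H,\epsilon)N/n .
\end{equation}
A general admissible $H$ is within $\frac\epsilon2|a|^2$ of a Lipschitz function that agrees with it near the origin. So \eqref{eq:sym} holds for it too. The case $H(a)=|a|^2$ and $\epsilon=\frac13$ reads $\E\sup_t\{\mu_nG_t-2\mu G_t\}\le CN/n$. Adding $\epsilon$ times this bound to \eqref{eq:sym} proves the lemma with $3\epsilon$ in place of $\epsilon$.
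\end{proof}

\subsection{Proofs of the Remaining Results}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Only the lower bound remains. Let $\Lambda_0$ be a symmetric set consisting of $n$ or $n+1$ shortest elements of $\Lambda$, or all of $\Lambda$ if it has fewer. Put $G=\sum_{k\in\Lambda_0}|k|^{-2}e_k$ and $s=G(0)/n\ge\delta_n(\F_\Lambda)$. Parseval's identity and the Cauchy--Schwarz inequality give
\[
\|\nabla G\|_2^2\le Cns,\qquad\|\nabla G\|_\infty\le Cn\sqrt s .
\]
We test with the random function $h=G*(P_n-P)\in\F_\Lambda$. Since $|Pe_k|\le1-\min\rho$ for $k\ne0$,
\[
\E(P_n-P)h=\frac1n\sum_{k\in\Lambda_0}\frac{1-|Pe_k|^2}{|k|^2}\ge cs .
\]
Write $\Lip_x(h)=\sup_{y\neq x}|h(y)-h(x)|/|y-x|$. If $Q$ attains $R_n$, then $Qh=Ph$. An optimal coupling and the Cauchy--Schwarz inequality give
\[
\E(P_n-P)h=\E(P_n-Q)h\le\big(\E\Lip_{X_1}(h)^2\big)^{1/2}(\E R_n)^{1/2}.
\]
It therefore suffices to prove
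\begin{equation}\label{eq:lip}
\E\Lip_{X_1}(h)^2\le Cs .
\end{equation}
The function $h$ is a sum of $n$ independent centered terms, each with Lipschitz constant at most $C\sqrt s$. Let $h'$ be the sum without the first term; it is independent of $X_1$. Put $p=d+1$. At each $x$ we have $\E|\nabla h'(x)|^2\le Cs$, so Rosenthal's inequality gives $\E|\nabla h'(x)|^{2p}\le Cs^p$. By Morrey's inequality, $\Lip_x(h')^p$ is at most a constant times the maximal function of $|\nabla h'|^p$ at $x$. The maximal operator is bounded on $L^2$, so
\[
\E\Lip_{X_1}(h')^{2p}\le C\,\E\int|\nabla h'|^{2p}\le Cs^p .
\]
This proves \eqref{eq:lip}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:wilks}}]
Assume that the series converges. Then $\phi_n$ is a normalized sum of independent, identically distributed, bounded and centered elements of $\Hs$. By the central limit theorem in Hilbert space, $(\phi_n)$ is tight and $\|\phi_n\|_\Hs^2\Rightarrow\sum_i\nu_i\xi_i^2$.

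Fix a deterministic trigonometric polynomial $\phi\in\Hs$. Uniformly on the torus,
\[
(2\phi/\sqrt n)^c=2\phi/\sqrt n-|\nabla\phi|^2/n+O(n^{-3/2}).
\]
So \eqref{eq:dual} and the law of large numbers give
\begin{equation}\label{eq:wlow}
nR_n\ge\|\phi_n\|_\Hs^2-\|\phi_n-\phi\|_\Hs^2+o_p(1).
\end{equation}

For the reverse bound, move the observations to $X_i'=X_i-\nabla\phi(X_i)/\sqrt n$. For large $n$, their empirical measure $P_n'$ satisfies the hypothesis of Proposition \ref{prop:core} with $\kappa=C_\phi/\sqrt n$. The series $\sum_jb_jN(A2^{j+1})$ converges by \eqref{eq:sum}, and $j_0\to\infty$. Hence \eqref{eq:Z} gives $n\E Z_n\to0$.

By invariance, $Y_n\le\sum_{k\in\Lambda}|\mathcal G_n(e_k)|^2/(4\pi^2|k|^2)$, where linear expressions are extended to complex functions. For fixed $k$, the function $S_{j_0}(e_k\circ T)\circ T^{-1}$ tends to $e_k$ in $C^2$. A Taylor expansion therefore gives
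\[
\sqrt n\,\mathcal G_n(e_k)=\sqrt n(P_n-P)e_k-P(\nabla\phi\cdot\nabla e_k)+o_p(1)=P\big(\nabla(\phi_n-\phi)\cdot\nabla e_k\big)+o_p(1).
\]
The same function is bounded by $1$, so $n\E|\mathcal G_n(e_k)|^2\le1+C_\phi^2$ for all $k$. Thus the tail of the sum over $k$, multiplied by $n$, is small in mean uniformly in $n$. Bessel's inequality now yields
\[
nY_n\le\|\rho\nabla(\phi_n-\phi)\|_2^2+o_p(1)\le C\|\phi_n-\phi\|_\Hs^2+o_p(1).
\]
Since $\sqrt{R_n}\le\sqrt{D(P_n,P'_n)}+\sqrt{R(P_n')}$ and $nD(P_n,P_n')\le P_n|\nabla\phi|^2$, we conclude that
\begin{equation}\label{eq:wup}
\sqrt{nR_n}\le\|\phi_n\|_\Hs+C\|\phi_n-\phi\|_\Hs+o_p(1),
\end{equation}
with $C$ independent of $\phi$.

Given $\epsilon>0$, tightness provides a finite set of trigonometric polynomials in $\Hs$ such that, for every $n$, one of them is within $\epsilon$ of $\phi_n$ with probability at least $1-\epsilon$. Apply \eqref{eq:wlow} and \eqref{eq:wup} to each member, let $n\to\infty$, and then let $\epsilon\to0$. This proves the first assertion.

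If the series diverges, bound $R_n$ from below by the profile function of $\Lambda\cap\{|k|\le r\}$. By the first assertion, $n$ times the latter has a limit that dominates $c\sum_{i\le N(r)}\xi_i^2/r_i^2$. These sums tend to infinity almost surely as $r\to\infty$, which proves the second assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sos}}]
The first inequality is immediate. For the second we use a positive quadrature rule, obtained by the standard argument (compare \cite{MNW}). Let $\Pi$ send each point to a nearest point of $\mathcal Z$. A real trigonometric polynomial $g$ of degree at most $r\le1/h_{\mathcal Z}$ is reproduced by convolution with a Schwartz kernel of width $1/r$. This gives $\|g-g\circ\Pi\|_1\le Crh_{\mathcal Z}\|g\|_1$. If $Crh_{\mathcal Z}\le\frac12$ and $g\ge0$ on $\mathcal Z$, then $\int g^-\le\frac12\|g\|_1$, and so $\int g\ge0$.

By Farkas' lemma there are weights $p_z\ge0$ with $\sum_{z\in\mathcal Z}p_zg(z)=\int g$ for all $g$ of degree at most $2^{j+1}$, where $2^j\asymp1/h_{\mathcal Z}$. The hypothesis forces $h_{\mathcal Z}\le c$. So if $c$ is small, then $j$ is large and $\Lambda\subset\{|k|<2^j\}$.

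Let $K_j$ be the periodization of $2^{jd}K(2^j\,\cdot)$, and let $\bar\rho$ be the Fourier truncation of $\rho$ to $|k|<2^j$. By smoothness, $\|\bar\rho-K_j*\rho\|_\infty\le Cb_j$. For $\eta=C'b_j<1$, the function $g_0=\bar\rho-(1-\eta)K_j*\rho$ is therefore nonnegative, and its integral is $\eta$. If $Q$ attains $R_n$, define
\[
Q'=\sum_{z\in\mathcal Z}p_z\big((1-\eta)K_j*Q+g_0\big)(z)\,\delta_z .
\]
Exactness of the rule gives $Q'e_k=Pe_k$ for $k\in\Lambda\cup\{0\}$, so $Q'$ is feasible.

Couple $Q$ with $Q'$ by sending $x$ to $z$ with probability $p_z\{(1-\eta)K_j(z-x)+g_0(z)\}$. The squared torus distance is at most $\frac14\sum_a\sin^2(\pi(x_a-z_a))$, a trigonometric polynomial of degree one. Using exactness again, we get $D(Q,Q')\le Cb_j\le Ch_{\mathcal Z}^2$. The triangle inequality for $\sqrt D$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:marg}}]
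In the first case $\Lambda$ consists of the nonzero $k$ supported in some $I\in\mathcal I$. Hence $r_i\asymp i^{1/s}$, and Theorem \ref{thm:sharp} applies. In the second case $\Lambda$ is the disjoint union of the sets $(\Z\setminus\{0\})a_m$. Hence $\sum_\Lambda|k|^{-2}=\frac{\pi^2}3\sum_m|a_m|^{-2}$, and Theorem \ref{thm:wilks} applies.
\end{proof}

The last two proofs share one observation. Suppose the data are the images of a sample on a torus under a Lipschitz map $\Psi$. Pushing couplings forward shows that their profile function is at most $\Lip(\Psi)^2$ times the profile function, on the torus, of the equations composed with $\Psi$.

\begin{proof}[\textbf{Proof of Corollary \ref{cor:reg}}]
The folding map $u\mapsto2\operatorname{dist}(u,\Z)$ carries Lebesgue measure on $\T$ to the uniform law on $[0,1]$. So we may write $\varepsilon=g(U)$, with $g$ Lipschitz and $U$ uniform on $\T$. Take $\Psi(x,u)=(x,\theta_*(x)+g(u))$. The equations \eqref{eq:normal} become the functions $g(u)\varphi(x)$ on $\T^{d+1}$, whose Fourier coefficients are $\hat g(m)\hat\varphi(k)$. Their counting function $N(r)$ exceeds that of $\Theta$ by at most one. Theorem \ref{thm:upper} gives the upper bound.

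For the lower bound, the equation with $\varphi=1$ gives $|n^{-1}\sum_i\varepsilon_i|^2\le CR_n(\theta_*)$, and hence $\E R_n(\theta_*)\ge c/n$. Next take $G$ and $s$ from the proof of Theorem \ref{thm:sharp}, and put
\[
\varphi=\frac1n\sum_i\varepsilon_iG(\cdot-X_i),\qquad h(x,y)=(y-\theta_*(x))\varphi(x).
\]
Every feasible $Q$ has $Qh=0$, while $\E P_nh=s\,\E\varepsilon^2$. The noise is bounded, and $\|\varphi\|_\infty\le\sqrt d\,\Lip_x(\varphi)$ for every $x$ because $\int\varphi=0$. Therefore $\Lip_{(X_1,Y_1)}(h)\le C\Lip_{X_1}(\varphi)$. The proof of \eqref{eq:lip} applies unchanged to $\varphi$, and the same Cauchy--Schwarz argument gives $\E R_n(\theta_*)\ge cs\ge c\,\delta_n(\Theta)$. The last assertion follows from the count of frequencies in Corollary \ref{cor:marg}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:q}}]
Compose $\Psi$ with the folding map in each coordinate. The resulting equations on $\T^d$ satisfy $r_i\ge c_d\,i^{1/d}$ for all $i$, and $r_i=\infty$ for $i>q$. Apply Theorem \ref{thm:upper} with $P$ uniform.
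\end{proof}

\end{document}
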